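\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Overfull factors and Deodhar elements beyond the finite Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $w$ of a Coxeter group is Deodhar if the Kazhdan--Lusztig basis
element $C'_w$ is the product of the $C'_s$ along a reduced expression. Billey
and Jones classified these elements in the finite Weyl groups by lists of
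patterns, and asked whether finitely many root subsystem patterns suffice in
other Coxeter groups. We replace their lists by a single inequality, and prove
that it characterizes the Deodhar elements of every finite Coxeter group and of
every irreducible affine Weyl group other than $\wt E_6,\wt E_7,\wt E_8$. Their
question has a positive answer for every affine Weyl group, but a negative
answer in general. We construct one right-angled Coxeter group in which no
finite list of patterns works, and in which recognizing Deodhar elements is
coNP-complete.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials \cite{KL} are defined by a recursion that
involves a great deal of cancellation. Deodhar \cite{De} found that when $C'_w$
is a product of generators $C'_s$, every $P_{x,w}$ is instead a generating
function for subexpressions of one reduced word. Such $w$ are called
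\emph{Deodhar}, or \emph{tight}. In Weyl groups they index the Schubert varieties
with a small Bott--Samelson resolution. Fan and Green \cite{FG} determined the
fully tight Coxeter groups, and Billey and Warrington \cite{BW} proved that the
Deodhar permutations are the $321$-hexagon avoiding ones. Billey and Jones
\cite{BJ} then treated all finite Weyl groups, giving a list of forbidden
patterns in each type and a polynomial time test. Later work has dealt with the
leading coefficients for these elements \cite{Jo} and with more general
factorizations of $C'_w$ \cite{AS,PSSW}. As far as we know, the classification
itself has not been taken further.

In this paper we extend it, and we show that it cannot be extended to all
Coxeter groups. Given a set $J$ of generators, let $\partial J$ be the set of
generators outside $J$ that are adjacent to $J$ in the Coxeter graph. Call a
reduced word \emph{overfull} if for some $J$ it has $k\ge1$ letters from
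$\partial J$, while its subword of letters from $J$ cannot be made reduced by
fewer than $k$ deletions. Theorem~\ref{t:main} states that
\begin{center}
\emph{$w$ is Deodhar if and only if no factor of $w$ is overfull}
\end{center}
in every finite Coxeter group and in types $\wt A_n$, $\wt B_n$, $\wt C_n$,
$\wt D_n$, $\wt F_4$ and $\wt G_2$. Figure~\ref{f:patterns} shows which
overfull factors need to be checked.

\begin{figure}[h]
\begin{tabular}{|l|l|}
\hline
Type & Factors to avoid, in addition to short braids\\ \hline
$I_2(m)$, $H_3$, $H_4$, $F_4$, $\wt A_1$, $\wt G_2$, $\wt F_4$ & none\\
$A_n$, $B_n$, $\wt C_n$ & hexagons\\
$D_n$, $\wt B_n$ & (D2), (D3) of Definition~\ref{d:D}\\
$\wt D_n$ & (D1), (D2), (D3) of Definition~\ref{d:D}\\
$\wt A_n$, $n\ge2$ & necklaces and hulls of hexagons (Section~\ref{s:A})\\
$E_6$, $E_7$, $E_8$ & the patterns of \cite{BJ}\\ \hline
\end{tabular}
\caption{Overfull patterns}\label{f:patterns}
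\end{figure}

Billey and Jones ask \cite[\S11]{BJ} whether a finite number of root subsystem
patterns can characterize the Deodhar elements of other Coxeter groups.
Theorem~\ref{t:finite} shows that the answer is yes for each affine Weyl group.
This includes $\wt E_6$, $\wt E_7$ and $\wt E_8$, although for these three groups
we do not determine the list. Theorem~\ref{t:hard} shows that the answer is no
for a certain right-angled Coxeter group of finite rank. In that fixed group the
Deodhar property is coNP-complete, so unless $\mathrm P=\mathrm{NP}$ it has no
efficient characterization of any kind.

Section~\ref{s:background} fixes notation. Section~\ref{s:critical} states the
main theorem and proves three reductions that hold in any Coxeter group.
Sections~\ref{s:heaps} and~\ref{s:D} treat type $\wt D$, Section~\ref{s:A} treats
type $\wt A$, and Section~\ref{s:rest} covers the other finite and affine groups.
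The right-angled group is constructed in Section~\ref{s:hard}, and
Section~\ref{s:open} records what remains open.

\section{Background and notation}\label{s:background}

We refer to \cite{BjB} for the basic facts on a Coxeter system $(W,S)$. Put
$v=q^{-1/2}$ and $H_x=v^{l(x)}T_x$ in the Hecke algebra. Then $C'_w$ is the unique
self-dual element of $H_w+\sum_x v\Z[v]H_x$, and $C'_s=H_s+v$. Let $\val(h)$ be
the least exponent of $v$ in the expansion of $h$ in the basis $\{H_x\}$.

Let $a=a_1\cdots a_k$ be a word in $S$, not necessarily reduced. A \emph{mask}
$\s\in\{0,1\}^k$ selects a subexpression, with product $a^\s$. It is
\emph{proper} if it has a zero. Position $j$ is a \emph{defect} if $a_j$ is a
right descent of the product $x$ of the selected letters before it, that is, if
the root $x(\alpha_{a_j})$ is negative. A zero of $\s$ is a \emph{zero-defect}
or a \emph{plain} zero according to whether it is a defect. The
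\emph{contribution} of a set of positions is its number of plain zeros minus its
number of zero-defects, and $D(\s)$ is the contribution of the whole word.
Deodhar's formula \cite{De}, which follows by induction on $k$ in any Coxeter
group, is
\begin{equation}\label{e:deodhar}
C'(a):=C'_{a_1}\cdots C'_{a_k}=\sum_\s v^{D(\s)}H_{a^\s}.
\end{equation}
Set $\delta(a)=\min_\s D(\s)=\val C'(a)$.

The word $a$ is \emph{Deodhar} if $D(\s)>0$ for all proper $\s$. For a reduced
word of $w$ this says exactly that $C'(a)=C'_w$. Commutation moves do not affect
defects. Reversing a word changes neither $\delta$ nor the Deodhar property, by
the anti-automorphism $H_x\mapsto H_{x^{-1}}$. By extending masks with ones and
reversing, we see that a consecutive subword $a'$ of $a$ has
$\delta(a')\ge\delta(a)$, and is Deodhar if $a$ is.

We will often use that a parabolic subgroup $W_I$ preserves the sign of every
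root outside its own root system. Hence the first occurrence of a letter is
never a defect, and a product of Deodhar words with disjoint supports is
Deodhar.

A \emph{factor} of $w$ is a consecutive subword of one of its reduced words. A
\emph{short braid} is a word $sts$ with $st\ne ts$. It is not Deodhar, by the mask
$100$. Thus Deodhar elements are short-braid avoiding. Such an element has a
single heap \cite{St}, which is the poset on the letters of a reduced word in
which a later letter lies \emph{above} an earlier equal or non-commuting one. Its
factors are the convex subsets of the heap. Any two equal letters are separated
by at least two letters that do not commute with them. We identify a short-braid
avoiding element with its heap and its reduced words.

The \emph{hexagon} is the word
$s_5s_6s_7s_3s_4s_5s_6s_2s_3s_4s_5s_1s_2s_3$, on any path of seven generators. We
use the following known results.

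\begin{theorem}\label{t:known}
Let $w$ be short-braid avoiding.
\begin{enumerate}
\item In type $A$, $w$ is Deodhar if and only if no factor is a hexagon
\cite{BW}.
\item In type $D_5$, $w$ is Deodhar \cite{FG,BJ}.
\item In types $E_6,E_7,E_8$, a non-Deodhar $w$ has as a factor either a
non-Deodhar element of a parabolic subgroup of type $A$ or $D$, or an embedded
copy of one of the nine words listed in \cite[\S10]{BJ}.
\end{enumerate}
\end{theorem}

Finally we recall root subsystem patterns \cite{BP,BB}. Let $W'$ be a finitely
generated reflection subgroup, with its canonical generators $S'$ \cite{Dy2}.
Write $w=px$, where $p\in W'$ and $x$ is minimal in $W'w$. Then $w$
\emph{contains the root subsystem pattern} $(W',S',p)$, which we take up to
isomorphism. We allow all reflection subgroups. If only those cut out by linear
subspaces were allowed, a finite list would already fail in $\wt A_1$ for trivial
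reasons.

The \emph{wall} of a reflection is the set of edges of the Cayley graph that it
flips. To find $p$, walk from the identity along a reduced word for $w$, except
that whenever the next edge lies in the wall of some $r\in S'$, stay in place and
record $r$. This \emph{folded walk} records a reduced word for $p$. Its inversions
are the inversions of $w$ that lie in $W'$, in the same order.

\begin{lemma}\label{l:closed}
Every root subsystem pattern of a Deodhar element is Deodhar.
\end{lemma}
\begin{proof}
Let $\beta_1,\beta_2,\dots$ be the inversion roots at the zeros of a mask on a
reduced word. The $j$th zero is a defect if and only if
$s_{\beta_1}\cdots s_{\beta_{j-1}}(\beta_j)<0$. So a mask on $p$ gives a mask on
$w$ with the same value of $D$.
\end{proof}

\section{Minimal non-Deodhar elements of Coxeter groups}\label{s:critical}

For a word $y$ and $J\subseteq S$, let $y_J$ be the subword of letters in $J$.
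Let $e(y_J)$ be the least number of letters whose deletion makes $y_J$ reduced.

\begin{definition}
A reduced word $y$ is \emph{overfull} if $0<|y_{\partial J}|\le e(y_J)$ for some
$J\subseteq S$.
\end{definition}

If $W_J$ is finite with longest element $w_J$, it is enough that
\begin{equation}\label{e:count}
0<|y_{\partial J}|\le |y_J|-l(w_J).
\end{equation}

\begin{example}\label{x:hex}
The short braid $sts$ satisfies \eqref{e:count} with $J=\{s\}$. The hexagon
satisfies it with $J=\{s_2,s_3,s_5,s_6\}$, since $4=10-6$.
\end{example}

\begin{theorem}\label{t:main}
Let $W$ be a finite Coxeter group, or an irreducible affine Weyl group other than
$\wt E_6$, $\wt E_7$, $\wt E_8$. Then $w\in W$ is Deodhar if and only if no factor
of $w$ is overfull.
\end{theorem}
\begin{proof}
Suppose $y$ is overfull. Put zeros on the letters of $\partial J$ and, reading
from the left, on each letter of $J$ that is a defect. Put ones elsewhere. The
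selected letters outside $J$ commute with $J$, so the selected letters of $J$ form
a reduced word. There are therefore at least $e(y_J)$ zero-defects and at most
$|y_{\partial J}|$ plain zeros, and $y$ is not Deodhar. This holds in any Coxeter
group.

The converse follows from Theorem~\ref{t:D} in types $A$, $D$ and $\wt D$, from
Theorem~\ref{t:A} in type $\wt A$, and from Theorem~\ref{t:rest} in the other
types.
\end{proof}

Call $w$ \emph{critical} if it is short-braid avoiding and not Deodhar, while all
its proper factors are Deodhar. Every non-Deodhar element has a factor that is a
short braid or is critical. A critical element has connected support.

\begin{lemma}[\textbf{Descent Lemma}]\label{l:descent}
Let $s$ be a right descent of a critical element $w$. Let $K$ consist of $s$ and
the right descents of $ws$ that do not commute with $s$. Then $W_K$ is finite, and
$w_K\le ws$ in Bruhat order.
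\end{lemma}
\begin{proof}
We have $C'_{ws}C'_s=C'(w)\ne C'_w$, so $\mu(z,ws)\neq0$ for some $z<ws$ with
$zs<z$. If $t\in K\setminus\{s\}$ and $zt>z$, then $z=wst$ by \cite[(2.3.f)]{KL},
and $w$ ends in $sts$. This is excluded, so all of $K$ consists of descents of
$z$.
\end{proof}

\begin{lemma}[\textbf{Bridge Lemma}]\label{l:bridge}
Let $w$ be critical with support $L\sqcup R$, where $|L|,|R|\ge2$. Suppose that
$r\in L$ and $s\in R$ form the only non-commuting pair between $L$ and $R$. Then
$w_{\{r,s\}}$ is not an alternating word of length at most $4$.
\end{lemma}
\begin{proof}
Otherwise, up to exchanging $L$ and $R$, this subword is $rs$, $srs$ or $rsrs$. In
the first case $w$ is a product of two Deodhar words with disjoint supports. In
the other two we can write
\[
w=x_0y_0\,s\,r\,x_1y_1,\qquad x_i\in W_L,\quad y_i\in W_R,
\]
where $y_0$ has no $s$ and $x_1$ has no $r$. The words $u=x_0srx_1$ and
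$u'=y_0sry_1$ are proper factors of $w$, hence Deodhar.

Fix a mask on $w$. The positions in $u$ have the same defect status in $w$ as in
$u$. Let $d$ be the contribution of $y_0$ and $y_1$.

Suppose first that one of the displayed letters $s,r$ is a zero. Then the roots
tested in $y_0$ and $y_1$ are images under $W_L$ of roots of $W_R$, so the mask on
the letters of $L$ does not affect their signs. Give $u'$ the same mask on $y_0$,
$s$ and $y_1$, with exactly one zero among $s,r$. That zero is plain, so
$d+1\ge1$.

Suppose next that both are ones. Write the masked product of $x_0$ as
$xr^\epsilon$, where $xr>x$ and $\epsilon\in\{0,1\}$. Then $x$ is minimal in
$xW_{R\cup\{r\}}$, so $d$ is the value of $D$ for a mask on $r^\epsilon u'$. Since
$ru'>u'$, the product $C'_rC'_{u'}$ is an integer combination of Kazhdan--Lusztig
basis elements. So again $d\ge0$.

A mask with $D\le0$ therefore has no zero in $u$. Then $\epsilon=0$, because $w$
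has no factor $rsr$. Since $u'$ is Deodhar, there is no zero in $y_0$ or $y_1$
either. Thus $w$ is Deodhar, a contradiction.
\end{proof}

\begin{lemma}\label{l:label}
Suppose $s$ occurs once in a word. Then no defect of any mask changes when a label
$m(s,t)\ge3$ is replaced by $3$. If $t$ also occurs once, the label may be
replaced by $2$.
\end{lemma}
\begin{proof}
Let $I$ be the set of letters that occur more than once. Only these can be
defects. To test one, we apply the earlier selected letters to its simple root. A
letter $s\notin I$ fixes a root $\gamma$ of $W_I$ unless the support of $\gamma$
contains a neighbor of $s$. In that case $s\gamma$ has a nonzero coefficient of
$\alpha_s$, with the sign of $\gamma$, and this coefficient never changes again.
The outcome does not involve the labels in question.
\end{proof}

\section{Short-braid avoiding heaps in type $\wt D$}\label{s:heaps}

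Fix $m\ge3$. The Coxeter graph of $\wt D_{m+1}$ is a path $s_1,\dots,s_m$, with
$s_{\tilde1}$ joined to $s_2$ and $s_{\tilde m}$ joined to $s_{m-1}$. We arrange
heaps in $m$ columns. The \emph{forks} are column $1$, which holds $s_1$ and
$s_{\tilde1}$, and column $m$, which holds $s_m$ and $s_{\tilde m}$. The other
columns are \emph{inner}. The \emph{size} of a column is its number of entries.
Two adjacent columns \emph{interlace} if any two entries of one are separated by
an entry of the other. We work up to the symmetries given by inversion,
reflecting the graph, and exchanging the two letters of a fork.

Defects can be read from a sequence $(a_1,\dots,a_{m+1})$, initially
$(1,\dots,m+1)$; compare \cite[\S8.6]{BjB}. The letter $s_i$ swaps $a_i$ and
$a_{i+1}$. Let $\theta$ negate $a_1$, and let $\theta'$ replace $a_{m+1}$ by
$\bar a_{m+1}=2m+4-a_{m+1}$. Substitute $s_{\tilde1}=\theta s_1\theta$ and
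$s_{\tilde m}=\theta's_m\theta'$, where $\theta$ and $\theta'$ are performed
whatever the mask. Then a letter $s_i$ is a defect exactly when $a_i>a_{i+1}$ at
the time it is read. Note that $\theta$ commutes with $s_i$ for $i>1$, and
$\theta'$ with $s_i$ for $i<m$.

Define the \emph{peaks} $P_1=s_1s_{\tilde1}$ and $P_i=s_iP_{i-1}s_i$ for
$1<i<m$.

\begin{lemma}\label{l:peak}
Suppose $P_i$ is read when $0<a_1<\dots<a_{i+1}$. Then a proper mask on $P_i$
contributes at least $1$. A mask that leaves $a_{i+1}$ with its initial value
contributes at least $2$.
\end{lemma}
\begin{proof}
For $i=1$ neither letter is a defect, and only the mask $00$ preserves $a_2$. For
$i>1$, the first $s_i$ is not a defect, and induction applies to $P_{i-1}$. The
last $s_i$ is a defect only if the first is a one and $P_{i-1}$ returns the
largest value to position $i$, thereby contributing at least $2$. The value
$a_{i+1}$ is preserved only if this happens and the last $s_i$ is a one, or if
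both letters $s_i$ are plain zeros.
\end{proof}

Let $c=s_1s_2\cdots s_m$. The \emph{strip} $T$ and the \emph{zigzag} $Z$ are
\[
T=c\,(s_{\tilde1}s_2\cdots s_{m-1}s_{\tilde m})\,c,\qquad
Z=c\,(s_{\tilde m}s_{m-1}\cdots s_1)(s_{\tilde1}s_2\cdots s_{m-1}s_{\tilde m}).
\]

\begin{lemma}\label{l:strip}
The strip $T$ is Deodhar.
\end{lemma}
\begin{proof}
By commutations, $T$ is the product of blocks
\[
(s_1\theta s_2s_1\theta)\cdot\prod_{i=3}^m(s_is_{i-1}s_{i-2})\cdot
(\theta's_ms_{m-1}\theta's_m).
\]
The \emph{window} is $(a_1,a_2,a_3)$ after the first block, and
$(a_{i-1},a_i,a_{i+1})$ after the middle block with index $i$. We claim that at
each of these times one of the following holds.
\begin{enumerate}
\item There has been no zero, and the window is increasing.
\item The contribution so far is at least $1$, and it is at least $2$ if the
window is decreasing.
\end{enumerate}
The first block has no defects. Its masks $111$, $011$, $101$, $110$ give the
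windows $(-3,-2,1)$, $(-3,-1,2)$, $(-1,-2,3)$, $(2,3,1)$, so the claim holds
there.

A middle block acts on $(x,y,z,M)$, where $(x,y,z)$ is the old window and $M$ is
the largest value. The mask $111$ preserves the window. The first zero of the
block is plain, and all its zeros are plain if $x<y<z$. The contribution is
negative only for the mask $000$ with $x>y>z$. It is then $-1$, and the new window
$(y,z,M)$ is not decreasing. A proper mask leaves $M$ in the window, so it
produces a decreasing window only if it is $110$ and $y>z$. In that case it adds
$1$ to a total that was already positive. This proves the claim.

In the last block, the first letter compares $(y,\bar z)$ and the second compares
$(x,y)$ or $(x,\bar z)$. The third compares $(y,z)$, $(x,z)$, $(\bar z,\bar y)$ or
$(x,\bar y)$, according as the mask begins $00$, $01$, $10$ or $11$. Once more the
first zero is plain, all zeros are plain if $x<y<z$, and a contribution of $-1$
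requires $x>y>z$. So every proper mask has $D\ge1$.
\end{proof}

\begin{lemma}\label{l:zigzag}
The zigzag $Z$ is Deodhar.
\end{lemma}
\begin{proof}
Up to a final $\theta\theta'$, we have $Z=c\,\theta'c^{-1}\theta\,c$. Picture a
traveller who passes $m$ stations three times: rightwards, leftwards and
rightwards. At a zero the traveller exchanges values with the station. The
stations start with increasing values. The traveller begins the three passes with
the smallest, the largest and the smallest value respectively. Let $A,B,C$ be the
sets of stations with zeros in the three passes.

The first pass contributes $|A|$. It leaves values $p_i$ at the stations such that
\begin{equation}\label{e:inv}
i<j\text{ and }p_i>p_j\quad\Longrightarrow\quad i\notin A\text{ and }j\in A.
\end{equation}
Let $B=\{j_1<\dots<j_k\}$. In the second pass, $j_h$ is a defect if and only if
$h<k$ and $p_{j_h}>p_{j_{h+1}}$. By \eqref{e:inv} no two of these are consecutive.
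So this pass contributes some $d\ge0$, and if $d=0<k$ then $j_2\in A$. It leaves
values $q_i$, where $q_{j_h}=p_{j_{h+1}}$ for $h<k$, $q_{j_k}$ is the largest
value, and $q_i=p_i$ outside $B$. The third pass contributes $\sum(2-\lambda)$,
summed over the lengths $\lambda$ of the maximal decreasing runs of $q|_C$.

Put $B'=\{j_h: h<k,\ j_{h+1}\in A\}$, so that $|B'|\le|A\cap B|$. By \eqref{e:inv},
$q$ is increasing on each of $A\setminus B$, $B'$, $B\setminus B'$ and the
complement of $A\cup B$. If $B$ is empty, the runs have length at most $2$, so
$D\ge|A|$, and $D=|C|$ if $A$ is also empty. Otherwise $q$ is even increasing on
$\{j_1\}\cup(B\setminus B')$. Each run then has at most two stations outside
$(A\setminus B)\cup(B'\setminus\{j_1\})$, so
\[
D\ \ge\ |A|+d-|A\setminus B|-|B'\setminus\{j_1\}|.
\]
This is positive, because $d\ge1$ or $j_1\in B'$.
\end{proof}

The next lemma is a form of the description of fully commutative heaps by
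Biagioli, Jouhet and Nadeau \cite{BJN}; see also \cite[\S6]{BJ}. A
\emph{diagonal} is a chain with one entry in each of some consecutive columns.

\begin{lemma}\label{l:structure}
Let $w$ be short-braid avoiding. Either $w$ is, up to symmetry, a factor of a power
of $s_1s_{\tilde1}s_2\cdots s_{m-1}s_ms_{\tilde m}s_{m-1}\cdots s_2$ that contains
$s_1s_{\tilde1}s_2\cdots s_{m-1}s_ms_{\tilde m}$, or the following statements and
their mirror images hold.
\begin{enumerate}
\item If $P_i$ is a factor, the entries above it form a diagonal starting in
column $i+1$ (possibly empty), and so do the entries below it. There are no other
entries outside $P_i$ in columns $1,\dots,i+1$.
\item If two entries of column $h<m$ are not separated by column $h+1$, then $P_h$
is a factor.
\item A column of size at least $3$ interlaces with its neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $P_1$ is a factor, and list the entries above it. Each must be adjacent to
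an earlier letter, and separated from the last occurrence of its own letter by two
adjacent letters. At each stage only the next letter of the periodic word
qualifies, with a free choice on reaching a fork. The same holds below $P_1$, and
for $s_ms_{\tilde m}$. If one of these lists contains both letters of the opposite
fork, we have the first alternative.

Otherwise the lists are diagonals. Every other entry of columns $1$ and $2$ is
comparable with $P_1$. If $P_k$ is a factor, no entry of column $k+1$ lies between
its ends, so those entries are comparable with $P_1$ too. This proves (1).

For (2), take the two entries to be consecutive. If $h>1$ they enclose two
consecutive entries of column $h-1$, which are not separated by column $h$.
Repeating this, we get nested pairs ending in $P_1$. They lie on the two diagonals
and form $P_h$. Finally, (3) follows from (1) and (2).
\end{proof}

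\section{Classification of type $\wt D$ patterns}\label{s:D}

\begin{definition}\label{d:D}
We consider three kinds of short-braid avoiding factor. Sizes are measured in the
factor, and $3^*$ denotes a fork of size $3$.
\begin{enumerate}
\item[(D1)] The word $s_1s_{\tilde1}s_2\cdots s_{m-1}s_ms_{\tilde m}s_{m-1}\cdots
s_2s_1s_{\tilde1}$, or its mirror image.
\item[(D2)] An inner column has size $4$. On each side of it, the sizes read
outwards begin $(3,2)$ or $(3^*)$.
\item[(D3)] An inner column has size $2$. On each side of it, the sizes read
outwards begin $(3,2,1)$, $(3,3^*)$ or $(3^*)$.
\end{enumerate}
\end{definition}

Each of these satisfies \eqref{e:count} for a set $J$ of repeated letters. For
(D1) take $J=\{s_1,s_{\tilde1}\}$. From a fork $3^*$ we always take the repeated
letter. For (D2), take the middle column and its two neighbors. Each side adds at
least $1$ to $|y_J|-|y_{\partial J}|$, which is therefore at least $6=l(w_J)$. For
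(D3), take the first two columns on each side, or the only one in the case
$(3^*)$. Each side adds at least $5-3-1$ or $2-1$ to
$|y_J|-l(w_J)-|y_{\partial J}|$, and the middle column subtracts $2$.

\begin{theorem}\label{t:D}
A short-braid avoiding element of $\wt D_{m+1}$ is Deodhar if and only if it has no
factor \textup{(D1)}, \textup{(D2)} or \textup{(D3)}. The same therefore holds in
the parabolic subgroups of types $A$ and $D$.
\end{theorem}
\begin{proof}
Suppose $w$ is critical and has no such factor. In the first alternative of
Lemma~\ref{l:structure}, avoiding (D1) makes $w$ a factor of $Z$ up to symmetry.
This contradicts Lemma~\ref{l:zigzag}, so statements (1)--(3) of
Lemma~\ref{l:structure} hold. By (3), four consecutive entries of an inner column
would span a factor (D2). Hence \emph{every inner column has size at most $3$}.

\medskip\noindent\textbf{Case 1: a fork has size $2$.}
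By symmetry and Lemma~\ref{l:structure}(2), we may assume that column $1$ has size
$2$, and that either $P_1$ is a factor or all adjacent columns interlace. If $P_1$
is a factor, let $P=P_{j-1}$ be the largest peak that is a factor. Otherwise column
$1$ consists of $s_1$ below $s_{\tilde1}=\theta s_1\theta$, say. We then put $j=1$
and let $P$ be the first $\theta$; the second plays no role.

In both situations the entries above $P$ form a diagonal $t_j,t_{j+1},\dots$ and
those below form a diagonal $b_j,b_{j+1},\dots$, indexed by column. Before $P$ is
read, $a_j,\dots,a_{m+1}$ lie in $[j,2m+4-j]$. By Lemma~\ref{l:peak}, each mask
does one of two things:
\begin{enumerate}
\item[(a)] $P$ preserves $a_j$ and contributes at least $2$;
\item[(b)] $P$ makes $a_j<j$ and contributes at least $0$, with equality only if it
has no zero.
\end{enumerate}

Suppose that one diagonal, say the upper one, has at most two entries. We remove
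it, adapting the shaving argument of \cite[\S8]{BJ}. Write $w=xPt_jt_{j+1}$,
omitting absent entries, so that $x$ is Deodhar. In case (b) the first zero among
$t_j,t_{j+1}$ is plain. So $Pt_jt_{j+1}$ contributes at least $0$ in both cases,
and a mask with $D\le0$ has no zero in $x$. The letter of $t_{j+1}$ is not a
descent of $x$, since $w$ has no short braid. Thus $t_{j+1}$ is not a defect when
$t_j$ is a zero. It follows that $t_jt_{j+1}$ has at most one zero-defect in case
(a) and none in case (b). Every proper mask now has $D>0$, a contradiction.

So both diagonals reach column $j+2$. Column $j+1$ has an entry between $b_j$ and
$t_j$, by the maximality of $P$ or by interlacing. By Lemma~\ref{l:structure}(3),
columns $j,j+1,j+2$ have sizes $2,3,4$, which forces $j+2=m$. Replace $P$ by a
single new generator adjacent to $s_j$. This gives a short-braid avoiding element
of $D_5$, which is Deodhar by Theorem~\ref{t:known}(2). Give the new letter the
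mask value $0$ in case (a) and $1$ in case (b). No other defect changes, and $D$
does not increase. If the new mask is not proper, then all the zeros were in $P$.
Either way every proper mask on $w$ has $D>0$, a contradiction.

\medskip\noindent\textbf{Case 2: no fork has size $2$.}
Now all adjacent columns interlace. We can build factors as follows. Choose
entries in each column of an interval of columns, so that the chosen entries of any
two adjacent columns are consecutive in their union. If each end of the interval
is a fork or has one chosen entry, the chosen set is convex. Indeed, a rising chain
that leaves it stays above it in every column of the interval.

Call an entry \emph{interior} if its column has entries both above and below it.
We claim:
\begin{enumerate}
\item[($*$)] Two consecutive entries of an inner column $h$ do not enclose interior
entries on both sides.
\end{enumerate}
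If they did, choose them, together with the enclosed entry of column $h-1$ and its
two neighbors in that column. If $h-1=2$, add the two enclosed entries of column
$1$ and a third next to them, which exists by the hypothesis of this case. If
$h-1\ge3$, add the two enclosed entries of column $h-2$ and the entry of column
$h-3$ between them. Doing the same on the right gives a factor (D3).

Call a column \emph{large} if its size is at least $3$, and \emph{small} if its
size is $1$ or $2$. A column of size $2$ is inner, and both its neighbors are
occupied. By the Bridge Lemma, of any two adjacent small columns one is an end of
the support, and so has size $1$. If no column is large, then $w$ lies in a
parabolic subgroup of type $A_3$ and is Deodhar. By ($*$), a single small column
cannot lie between two large ones. So the large columns form an interval. At each
end this interval either includes a fork, or is followed by sizes $2,1$ and nothing
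more.

Suppose a fork, say column $1$, has size at least $4$. Then its size is $4$, and it
both begins below and ends above column $2$. By ($*$), column $3$ is not large. The
sizes are $4,3,2,1$, so $w$ lies in $D_5$ and is Deodhar.

So all large columns have size $3$. Among three consecutive large columns, ($*$)
prevents the outer two from both beginning below, or both ending above, the middle
one. Hence the lowest entries of the large columns rise steadily or fall steadily.
Up to symmetry $w$ is then a factor of $T$, contradicting Lemma~\ref{l:strip}.
\end{proof}

\section{Classification of type $\wt A$ patterns}\label{s:A}

Let the Coxeter graph be a cycle with at least three vertices, with one column for
each generator. In a short-braid avoiding element, adjacent columns interlace
\cite{Gr,BJN}.

A \emph{necklace} is a short-braid avoiding element with the following properties.
Every generator occurs once or twice. Those that occur once form a nonempty set, no
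two of whose members are adjacent. On each arc $s_i,\dots,s_j$ between them, the
word restricts, up to commutations, to $(s_i\cdots s_j)^2$ or $(s_j\cdots s_i)^2$.
These squares are not reduced, and there are as many arcs as single letters. So a
necklace is overfull, with $J$ the set of repeated letters. An example is
$s_1s_2s_3s_1s_2\in\wt A_2$.

\begin{theorem}\label{t:A}
Let $w$ be short-braid avoiding with full support in $\wt A_n$, $n\ge2$.
\begin{enumerate}
\item If no two adjacent generators both occur exactly once, then $w$ has a
necklace as a factor.
\item If adjacent generators $s,t$ both occur exactly once, let $w^\circ$ be the
same word in the type $A$ group obtained by deleting the edge $st$. If $w^\circ$
avoids hexagons, then $w$ is Deodhar. Otherwise the convex hull in $w$ of a hexagon
of $w^\circ$ is overfull.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Pass to a minimal factor that satisfies the hypotheses. A column of size $1$
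has neighbors of size $2$, so its entry is neither maximal nor minimal. By
minimality, every maximal or minimal entry lies in a column of size $2$ next to a
column of size $1$. In particular there is a column of size $1$.

Take an arc $i,\dots,j$ between consecutive columns of size $1$. Columns $i$ and $j$
have size $2$, and no column strictly between them has a maximal or minimal entry.
So along the arc, once the top entries rise they keep rising, and once the bottom
entries fall they keep falling. If $i<j$, one of these happens at the first step,
since column $i+1$ has size at least $2$. The sizes are then weakly increasing, so
they all equal $2$, and the arc has the required form.

(2) By Lemma~\ref{l:label}, $w$ is Deodhar if and only if $w^\circ$ is. The element
$w^\circ$ is short-braid avoiding, so Theorem~\ref{t:known}(1) applies. Let $H$ be
a hexagon in $w^\circ$. The heap of $w$ is obtained by adding one relation, say
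$s<t$. Let $u$ be a new entry in the convex hull of $H$. Up to inversion, $u$ lies
weakly above $t$ and below an entry of $H$, in the heap of $w^\circ$. By
interlacing, every entry weakly above $t$ is the top of its column. If $u$ were in
a column of $H$, it would lie between two entries of $H$ in $w^\circ$, which is
impossible. So the hull adds nothing to the seven columns of $H$, and it is
overfull by Example~\ref{x:hex}.
\end{proof}

\section{Deodhar elements of the remaining finite and affine groups}\label{s:rest}

\begin{theorem}\label{t:rest}
Every critical element has an overfull factor in types $\wt B_n$, $E_6$, $E_7$,
$E_8$, and in each finite or affine Coxeter group whose graph is a path.
\end{theorem}
\begin{proof}
Let $w$ be critical. On a path, adjacent columns interlace, so the two ends of the
support occur once each. Suppose every edge of the support with label greater than
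$3$ contains one of these ends. Then Lemma~\ref{l:label} and
Theorem~\ref{t:known}(1) give a hexagon. It is overfull, because the set $J$ of
Example~\ref{x:hex} avoids the ends.

This leaves $F_4$ and $\wt F_4$ with full support. In $F_4$ the two middle columns
have size at most $2$, contradicting the Bridge Lemma. In $\wt F_4$ that lemma
forces the sizes $1,2,3,2,1$. The Descent Lemma then gives a set $K$ of type $B_3$,
which is impossible as $l(w_K)=9>l(w)-1$.

In $\wt B_n$, let $s$ be the end generator on the edge labelled $4$. If $s$ occurs
at most once, Lemma~\ref{l:label} reduces us to type $D$. We get a factor (D2) or
(D3), whose set $J$ avoids $s$. Otherwise $w$ is a peak ending in $s$, by
Lemma~\ref{l:structure}, which depends only on the unlabelled graph. The Descent
Lemma gives a set $K$ of type $B_2$. This is impossible, since $s$ occurs twice in
$w_K$ and once in $ws$.

In type $E$, by Theorems~\ref{t:known}(3) and~\ref{t:D}, it remains to check
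\eqref{e:count} for the nine words of \cite[\S10]{BJ}. There the graph is the path
$s_0,s_1,s_2,s_3,s_4,s_6$, with $s_5$ joined to $s_2$. In the order listed there,
the counts are as follows.
\begin{center}
\begin{tabular}{|l|l|c|c|c|}
\hline
Words & Indices in $J$ & $|y_J|$ & $l(w_J)$ & $|y_{\partial J}|$\\ \hline
$E_6$, first and second & $0,1,5$ & 7 & 4 & 3\\
$E_6$, third and fourth & $1,2,5$ & 9 & 6 & 3\\
$E_7$, first and second & $0,1,3,4$ & 10 & 6 & 4\\
$E_7$, third and fourth & $1,2,3$ & 10 & 6 & 4\\
$E_7$, fifth & $2,3,5$ & 10 & 6 & 4\\ \hline
\end{tabular}
\end{center}
Each row satisfies \eqref{e:count}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. The next result has no
exceptions.

\begin{theorem}\label{t:finite}
Let $W$ be an affine Weyl group whose finite root system has $N$ positive roots.
Then every Deodhar element has length at most $2N$. The Deodhar elements are
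characterized by avoiding finitely many factors, and also by avoiding finitely many
root subsystem patterns.
\end{theorem}
\begin{proof}
If $l(w)>2N$, a minimal gallery for $w$ crosses $k\ge3$ hyperplanes of one parallel
class. So $w$ contains a pattern of length $k$ in $\wt A_1$. Keeping every other
hyperplane replaces $k$ by $\lceil k/2\rceil$, so we can reach $k\in\{3,4\}$. These
two patterns contain short braids, so $w$ is not Deodhar by Lemma~\ref{l:closed}.
For the root subsystem patterns, take these two and the non-Deodhar elements of $W$
of length at most $2N$. For the factors, take the non-Deodhar elements of length at
most $2N+1$.
\end{proof}

\begin{corollary}
For finite Coxeter groups and affine Weyl groups, the Deodhar property of a reduced
word can be tested in time polynomial in its length and the rank.
\end{corollary}
\begin{proof}
Short braids and (D1) are easily found in the heap. A hexagon, (D2) or (D3) occurs
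if and only if one occurs as the convex hull of at most $14$ entries.
Theorem~\ref{t:A} handles type $\wt A$. The groups of types $E$ and $\wt E$ have
finitely many Deodhar elements in total.
\end{proof}

\section{Patterns in a right-angled Coxeter group}\label{s:hard}

Let $U_k$ be the free product of $k$ groups of order $2$, with generators written
$1,\dots,k$. Put
\[
G=(\Z/2)^4*U_4,\qquad W_0=U_3^{24}\times U_{64}\times G^3,\qquad W=W_0*U_{13}.
\]
We write $t_0,\dots,t_{12}$ for the generators of the last free factor. Then $W$ is
a right-angled Coxeter group of rank $173$. We have not tried to minimize the rank.

\begin{theorem}\label{t:hard}
In this group $W$, the following hold.
\begin{enumerate}
\item Deciding whether a reduced word is Deodhar is coNP-complete.
\item The Deodhar elements are not characterized by avoiding any finite list of
root subsystem patterns and embedded factors.
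\end{enumerate}
\end{theorem}

The three copies of $G$ will act as stacks that are filled once and emptied once.
That a few such stacks can express hard problems is a familiar idea in automata
theory \cite{BNP}. The rest of the group makes the choice of what to write cost
nothing, and ensures that $D$ reaches $0$ only if all three stacks are emptied
correctly.

The first lemma is a case of the boundedness theorem of Belolipetsky \cite{Bel}.

\begin{lemma}\label{l:bound}
Inside any masked word, a Deodhar consecutive subword contributes at least $-1$ if
the group is $U_k$, and at least $-37$ if the group is $W$.
\end{lemma}
\begin{proof}
Say a group has bound $b$ if $\val(H_xH_y)\ge-b$ for all $x,y$. A group of order $2$
has bound $1$, and bounds add in direct products. In a free product we may take the
larger bound. To see this, multiply the last syllable of $x$ by the first syllable
of $y$, if they lie in the same free factor. The identity term has coefficient $0$
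or $1$ and is handled by induction, while the other terms interact no further. So
$U_k$ has bound $1$, and $W$ has bound $24+1+12=37$. As in \eqref{e:deodhar}, the
least contribution of a word $a$ read after $x$ is $\val(H_xC'(a))\ge\delta(a)-b$.
\end{proof}

In $G$, let $f$ be the product of the four commuting generators, and let $g=1234$
and $h=123$ in $U_4$. Call a concatenation of copies of $g$ and $h$
\emph{positive}. A positive word determines the sequence of these copies.

\begin{lemma}\label{l:parts}
Let $r\ge1$, and let $y,z$ be positive words.
\begin{enumerate}
\item The words $1231$, $(1\,2\cdots64)^r$ and $fy$ are Deodhar, and
$\delta((1231)^r)=1-r$.
\item A mask on $(1\,2\cdots64)^r$ with trivial product has $D\ge62$.
\item We have $\delta(fyz^{-1}f)\ge-4$, with equality if and only if $y=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Descent Lemma, $U_k$ has no critical elements, so its short-braid
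avoiding elements are Deodhar. This is due to Dyer \cite{Dy1}. Also
$C'((1231)^r)=(v+v^{-1})^{r-1}C'((123)^r1)$.

(2) This is clear for the mask with no ones. Any other such mask has a defect. The
last one before the first defect carries the same letter as that defect, so at
least $63$ plain zeros lie between them. The rest of the word contributes at least
$-1$.

(3) The element $C'(y)C'(z^{-1})=C'_yC'_{z^{-1}}$ has valuation at least $-1$. Its
identity coefficient lies in $1+v\Z[v]$ if $y=z$, and in $v\Z[v]$ otherwise. Now use
that $C'(f)^2=(v+v^{-1})^4C'(f)$, while $C'(f)H_xC'(f)$ has valuation $0$ for every
nontrivial $x\in U_4$.
\end{proof}

\begin{definition}
A \emph{program} is a sequence $r_0,p_1,r_1,\dots,p_N,r_N$ of words in $G^3$, with
a distinguished empty word $p_{i_0}$, that has two properties.
\begin{enumerate}
\item Each $p_i$ consists of $0$, $4$, $8$ or $12$ distinct letters.
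\item Whichever of the $p_i$ are omitted, in each copy of $G$ the letters before
$p_{i_0}$ spell $fy$ and those after it spell $z^{-1}f$, with $y$ and $z$ positive.
\end{enumerate}
It \emph{accepts} if for some choice of omissions, $y=z$ in all three copies.
\end{definition}

For a word $p$ of length $2k\le12$, define the \emph{gate}
\[
[p]=t_1\cdots t_k\;p\;t_k\cdots t_1\;t_{k+1}\cdots t_{12-k}.
\]
It has exactly $12$ letters $t$. Let $u_i$ be the product of the word $r_i$, the
word $1\,2\cdots64$ in $U_{64}$, and the word $1231$ in each of twelve copies of
$U_3$. We use the first twelve copies when $i$ is even, and the last twelve when
$i$ is odd. The \emph{word of the program} is
\[
w=u_0[p_1]u_1\cdots[p_N]u_N.
\]
It is reduced, by the normal form for free products.

\begin{proposition}\label{p:program}
The word $w$ is Deodhar if and only if the program does not accept.
\end{proposition}
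\begin{proof}
Suppose the program accepts. If $p_i$ is kept, put zeros on all the letters $t$ of
its gate. If it is omitted, put ones on $t_1\cdots t_k$ and $t_k\cdots t_1$, and
zeros on the rest of the gate. Either choice gives $12$ plain zeros. The remaining
letters are read as one word in $W_0$, and we choose the best mask in each direct
factor. By Lemma~\ref{l:parts}, the total is $12N-12(N-1)-12=0$.

Suppose the program does not accept. We show by induction on $b-a$ that
$u_a[p_{a+1}]\cdots u_b$ is Deodhar. Fix a proper mask, and follow the normal form of
the partial product. A letter $t$ is a defect when the normal form ends in the same
letter. Call the defect \emph{foreign} if that last letter came from an earlier
gate.

\medskip\noindent\textbf{Case 1: there is no foreign defect.}
A letter $t$ of a gate $[p]$ can then be a defect only if its earlier copy in the
gate is a one and $p$ has only zeros. Call the gate \emph{closed} if it leaves a
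letter $t$ in the normal form, and \emph{open} otherwise.

An open gate has no zero-defect among its letters $t$. Either they are all zeros
and $p$ is read in the current $W_0$-syllable, or some pair of them cancels. In the
second case $p$ and $t_{k+1}\cdots t_{12-k}$ consist of plain zeros, and we regard
$p$ as omitted. So an open gate contributes at least $12$, not counting a word $p$
that is kept.

Now take a closed gate. If $p$ has only zeros and some $t$ before it in the gate is
a one, then $p$ gives $2k\ge2$ plain zeros and the gate has at most one
zero-defect. Otherwise no $t$ is a defect, and $p$ is read at the end of the
preceding syllable, at the start of the next, or alone. In the first two situations
we count $p$ with that syllable. What remains of a closed gate contributes a
positive amount whenever it has a zero.

A \emph{run} is a maximal sequence of words $u_i$ joined by open gates, together
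with the words $p$ just assigned to its ends. Its letters in $W_0$, apart from
omitted words, are read as a word starting from the identity. A run with a single
$u_i$ lies on one side of $p_{i_0}$, so it is Deodhar by Lemma~\ref{l:parts}(1).

Consider a run with $n\ge2$ words $u_i$. Its gates contribute at least $12(n-1)$,
the copies of $U_3$ at least $-12(n-2)$, and $U_{64}$ at least $0$. In each copy of
$G$ it spells a consecutive subword of $fyz^{-1}f$, for one common choice of
omissions. Since the program does not accept, $G^3$ contributes at least $-11$ by
Lemma~\ref{l:parts}(3). The run contributes at least $1$ in total. Hence $D>0$.

\medskip\noindent\textbf{Case 2: the first foreign defect is in the gate $[p_j]$.}
The estimates of Case 1 apply to $u_a\cdots u_{j-1}$. The last run of this word has
trivial product in $U_{64}$, since otherwise an earlier $t$ could not come to the
end of the normal form. By Lemma~\ref{l:parts}(2), this word contributes at least
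$62$. The gate $[p_j]$ has at most $24$ letters. The word $u_j\cdots u_b$ is Deodhar
by induction, so it contributes at least $-37$. Hence $D\ge62-24-37>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}(1)]
A proper mask with $D\le0$ can be checked in polynomial time, so the problem is in
coNP. We reduce from \textsc{Exact Cover}, which is NP-complete \cite{Ka}. It asks,
for an $M\times n$ matrix $A$ of zeros and ones, whether $A\xi=(1,\dots,1)^T$ has a
solution $\xi\in\{0,1\}^n$.

Write $g_k,h_k$ for $g,h$ in the $k$th copy of $G$. We make two lists. Each begins
with $f$ in all three copies. Then, for each $(i,j)$ in lexicographic order, it has
an optional word followed by a fixed word, as in the table. A bracketed exponent is
$1$ if its condition holds and $0$ otherwise.
\[
\begin{array}{|l|l|l|}
\hline
 & \text{optional} & \text{fixed}\\ \hline
\text{first list} & g_1\,g_2^{[i>1]}g_3^{A_{ij}} & h_1\,h_2^{[i>1]}h_3^{[j=n]}\\
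\text{second list} & g_1\,g_2^{[i<M]} & h_1\,h_2^{[i<M]}(g_3h_3)^{[j=n]}\\ \hline
\end{array}
\]
The program is the first list, an empty $p_{i_0}$, and the reverse of the second
list. The optional words are the other $p_i$.

Let $\xi_{ij},\eta_{ij}\in\{0,1\}$ record which optional words are kept in the two
lists. In the three copies of $G$, the equation $y=z$ says respectively that
\[
\xi_{ij}=\eta_{ij},\qquad \xi_{i+1,j}=\eta_{ij}\ \ (i<M),\qquad
\sum_jA_{ij}\xi_{ij}=1 .
\]
The first two make $\xi_{ij}$ independent of $i$. So the program accepts exactly
when an exact cover exists, and Proposition~\ref{p:program} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}(2)]
Let $w_N$ be the word of the program in which $r_0$ and $r_N$ equal $f$ in all three
copies, and all other words are empty. This program accepts, so $w_N$ is not
Deodhar. Every gate is $t_1\cdots t_{12}$.

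A \emph{stretching} of $w_N$ is obtained by inserting $t_0$ next to $t_1$, on either
side, in a nonempty set of gates. Every stretching is Deodhar, by the proof of
Proposition~\ref{p:program}. The only new point is a run in which $G^3$ contributes
$-12$. Such a run contains both $u_0$ and $u_N$, so it passes a stretched gate,
which contributes $13$.

Suppose a finite list characterizes the Deodhar elements. Let $K$ bound the ranks and
lengths of its members, and take $N>K(K+2)$. Then $w_N$ contains a member of the
list. We get a contradiction by finding a stretching that contains the same member.
For an embedded factor, insert $t_0$ next to a $t_1$ outside the factor.

So let $w_N$ contain the root subsystem pattern $(W',S',p)$. The folded walk stops at
most $K$ times and is geodesic between stops. It therefore traverses more than $K$
distinct edges $\{x,xt_1\}$, where $xt_1>x$. An edge labelled $t_0$ or $t_1$
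disconnects the Cayley graph and is a wall by itself, and every other wall lies on
one side of it. For each traversed edge, consider the $t_0$-edge at $xt_1$ together
with everything beyond it. These sets are disjoint, because the walk never uses
$t_0$. So one of them contains no wall of $S'$. Fix the corresponding $x$.

Call a wall of $S'$ \emph{far} if it lies beyond $\{x,xt_1\}$, and \emph{near}
otherwise. Translate the far walls by $\gamma=xt_1t_0t_1x^{-1}$, which sends $xt_1$
to $xt_1t_0$, and leave the near walls alone. Let $S''$ be the resulting set of
reflections.

In a right-angled group, Dyer's criterion \cite{Dy2} says that a set of reflections
is the canonical generating set of a reflection subgroup if and only if none of
their walls separates the identity from another. Two of these generators commute if
their walls cross, and otherwise their product has infinite order. The relative
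position of two near walls and the identity is unchanged, and the same is true for
two far walls. A near wall and a far wall do not cross, before or after the
translation. Neither separates the other from the identity, since the walk reaches
$x$ without crossing a wall of $S'$. Thus $S''$ is canonical, with the same Coxeter
matrix as $S'$.

Replace each $t_1$ that traverses $\{x,xt_1\}$ outwards by $t_1t_0$, and each that
traverses it inwards by $t_0t_1$. This gives a stretching of $w_N$. Its folded walk
for $S''$ is the old walk with its far part translated by $\gamma$, so it records the
same word. Hence this stretching contains the pattern $(W',S',p)$.
\end{proof}

\section{Toward the exceptional affine groups}\label{s:open}

Three irreducible affine Weyl groups are missing from Theorem~\ref{t:main}. By
Theorem~\ref{t:finite} the following is a finite computation, which we have not
carried out.

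\begin{question}
Does every non-Deodhar element of $\wt E_6$, $\wt E_7$ and $\wt E_8$ have an overfull
factor?
\end{question}

The group of Section~\ref{s:hard} contains a direct product of free groups, and the
reduction depends on this.

\begin{question}
Can the Deodhar property be tested in polynomial time in each word-hyperbolic
Coxeter group?
\end{question}

\end{document}
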